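\documentclass[a4paper,10pt]{scrartcl}

\usepackage[left=3.2cm, right=3.2cm, top=2.3cm, bottom=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern}

\newcounter{ThNr}[section]
\renewcommand{\theThNr}{\thesection.\arabic{ThNr}}
\newcommand{\Th}[3]{\refstepcounter{ThNr}\label{#2}\textbf{\boldmath #1 \theThNr\ -\ #3}\\}
\newcommand{\Proof}{\textbf{Proof. \ }}
\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}
\parskip2explus1exminus1ex
\parindent0mm

\begin{center}
\textbf{\LARGE Cut covers of acyclic digraphs of bounded degree}\\
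\vspace*{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M(k)=\binom{k}{\lfloor k/2\rfloor}$. The arcs of an acyclic digraph can be covered by $k$ directed cuts if all indegrees are smaller than $M(k)$. Krone (2024) showed that indegree $M(k)$ cannot be allowed, using a digraph whose outdegree is doubly exponential in $k$. He asked whether there are examples in which both degrees are at most $M(k)$, or at least $o(2^k)$.

We answer the second question affirmatively and determine the order of magnitude of the threshold: Some acyclic digraph of maximum total degree $(2+o(1))M(k)=O(2^k/\sqrt k)$ is not covered by $k$ cuts. Hence, $\log_2 d+\frac12\log_2\log_2 d+O(1)$ cuts are needed, and suffice, for acyclic digraphs of maximum indegree and outdegree $d$.

For the exact indegree $M(k)$, we lower the outdegree in Krone's theorem to $M(k)^{O(1)}$. For indegree $(1+o(1))M(k)$, we give an example with only $M(k)^{1+o(1)}$ vertices.
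\end{abstract}

\hrulefill
\section*{Introduction}

A \textit{cut} of a digraph consists of all arcs that leave some vertex set. If $k$ cuts are given by the vertex sets $U_1,\dots,U_k$, we assign to each vertex $v$ its \textit{characteristic set}, or \textit{label}, $C(v)=\{a: v\in U_a\}\subseteq[k]=\{1,\dots,k\}$. The cuts cover all arcs exactly if
$$C(u)\not\subseteq C(v)\quad\text{for every arc } uv.$$
The $M(k)=\binom{k}{\lfloor k/2\rfloor}$ sets of size $\lfloor k/2\rfloor$ form an antichain, so any proper coloring with these sets satisfies the condition. Alon, Bollobás, Gyárfás, Lehel and Scott \cite{ABGLS} concluded by greedy coloring that $k$ cuts suffice for an acyclic digraph whose maximum indegree, or whose maximum outdegree, is smaller than $M(k)$.

Krone \cite{Krone} proved that this is sharp. He constructed an acyclic digraph of maximum indegree $M(k)$ that is not covered by $k$ cuts, and in which the in-neighbors of each vertex are pairwise adjacent. Its outdegree is $M(k)^{\omega(1)M(k)}$. With both degrees bounded, the best previous examples that we know of are powers of directed paths, of indegree and outdegree $\frac12 2^k-2$, and a related digraph of total degree (indegree plus outdegree) $\frac34 2^k$ \cite{Krone,Krone2}. These degrees exceed $M(k)$ by a factor of order $\sqrt k$, and powers of paths cannot go below $(1-o(1))\frac1e2^k$. Krone asked whether both degrees can be bounded by $M(k)$, or by $o(2^k)$.

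In Section \ref{total}, we show that total degree $(2+O(k^{-1/2}))M(k)$ is possible. This answers the question for $o(2^k)$, and it is optimal up to a factor of $2+o(1)$.

In Section \ref{small}, we give an example of indegree $(1+o(1))M(k)$ with $M(k)^{1+o(1)}$ vertices. Here, both the indegree and the exponent of the outdegree are asymptotically optimal.

In Section \ref{exact}, we keep Krone's indegree $M(k)$ exactly, as well as the adjacency of in-neighbors, and we lower the outdegree to $M(k)^{O(1)}$. This is optimal up to the constant in the exponent. We do not decide whether both degrees can be exactly $M(k)$.

We write $M=M(k)$. It satisfies $M=\Theta(2^k/\sqrt k)$ and $2^k\leq\sqrt{2k+2}\,M$, see \cite{Krone}. All proofs assume that $k$ is sufficiently large, and all implied constants are absolute. Following Lubell \cite{Lubell}, we use a uniformly random maximal chain $\Gamma=(\Gamma_0\subset\dots\subset\Gamma_k)$ of subsets of $[k]$. The \textit{mass} of a family $\cF$ is
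$$\mu(\cF)=\sum_{y\in\cF}\tbinom{k}{|y|}^{-1}=\E|\Gamma\cap\cF|\ \geq\ |\cF|/M.$$
For an antichain, this is the probability that $\Gamma$ meets it. Given that $y\in\Gamma$, a fixed non-empty proper subset of $y$ lies on $\Gamma$ with probability at most $1/|y|$. We also use the bounds of Hoeffding and Chernoff for a binomial variable $X$ with $N$ trials and mean $\lambda$:
$$\P(|X-\lambda|\geq t)\leq 2e^{-2t^2/N},\qquad \P(X\leq\lambda/2)\leq e^{-\lambda/8},\qquad \P(X\geq2\lambda)\leq e^{-\lambda/3}.$$
In particular, only $e^{-\Omega(k)}M$ subsets of $[k]$ have fewer than $k/3$ elements.

\section{Cut covers of acyclic digraphs of bounded total degree}\label{total}

We combine two kinds of arcs. Transitive tournaments on slightly more than $2M$ vertices force the labels to spread over more than two levels of $\mathcal P([k])$. Such labels contain so many comparable pairs that a few additional random arcs will find one of them.

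Let $\eps=100/\sqrt k$. For real functions $\pi,\pi'$ on $\mathcal P([k])$, let $\beta(\pi,\pi')=\sum_{x\subseteq y}\pi(x)\pi'(y)$. The following lemma is a weighted form of the supersaturation of comparable pairs that was studied by Kleitman \cite{Kleitman}, see also \cite{DGS}.

\Th{Lemma}{pairs}{Comparable pairs beyond two levels}
Let $\pi$ be a probability distribution on $\mathcal P([k])$ with $\pi(x)\leq\frac{1}{(2+\eps)M}$ for all $x$. Then, $\beta(\pi,\pi)\geq\frac{\eps k^2}{180M}$.

\Proof We only use indices $i,j\geq k/3$. Let $a_i=\binom ki\pi(\Gamma_i)$ and $S=\sum_i a_i$. Then, $a_i\leq a:=\frac1{2+\eps}$, and $\E S=\pi(\{x:|x|\geq k/3\})=1-e^{-\Omega(k)}$.

There are $\binom kj\binom ji$ pairs $x\subset y$ with $|x|=i$ and $|y|=j$, and $(\Gamma_i,\Gamma_j)$ is uniform among them. For $j\geq i+2$, their contribution to $\beta(\pi,\pi)$ is therefore
$$\frac{\binom ji}{\binom ki}\,\E(a_ia_j)\ \geq\ \frac{k^2}{18M}\,\E(a_ia_j).$$
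Write $S=S_0+S_1$ according to the parity of the index. Counting only pairs of equal parity,
$$\sum_{j\geq i+2}a_ia_j\ \geq\ \tfrac12\Big(S_0^2+S_1^2-\sum_i a_i^2\Big)\ \geq\ \tfrac14S(S-2a).$$
By convexity, the expectation of the right side is at least $\frac14\E S\,(\E S-2a)=(1+o(1))\frac\eps8\geq\frac{\eps}{10}$. \QED

The random arcs must respect a linear order, so their two ends cannot be drawn independently from one distribution. We come close to this by using arcs at very many dyadic scales, as in the interval meshes of Fox, He and Wigderson \cite{FHW}, together with a standard mean square increment argument.

\Th{Theorem}{main}{Total degree $(2+o(1))M(k)$}
For every sufficiently large $k$, there is an acyclic digraph of maximum total degree at most $\big(2+\frac{600}{\sqrt k}\big)M(k)$ that is not covered by $k$ cuts.

\Proof Let $s=\lceil(2+\eps)M\rceil$ and $K=8^k$. Order $V=\{0,1\}^K\times[s]$ lexicographically, and let $n=|V|$. All arcs will go forward in this order. For a binary word $w$ of length at most $K$, let $V_w$ be the set of vertices whose first component starts with $w$. For each $w$ of length $K$, we place a transitive tournament on $V_w$. A labeling $C:V\to\mathcal P([k])$ is \textit{admissible} if it is injective on each of these tournaments. The labeling of a cut cover must be admissible.

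A \textit{random arc} $uv$ is drawn by four uniform choices: a number $j\in\{0,\dots,K-1\}$, a word $w\in\{0,1\}^j$, and independently $u\in V_{w0}$ and $v\in V_{w1}$. Each vertex is an end of this arc with probability $2/n$.

Fix an admissible labeling $C$. Let $\pi_w$ be the distribution of the label of a uniform vertex in $V_w$. All its values are at most $1/s$, so Lemma \ref{pairs} applies. Write $\pi_{w0}=\pi_w+\delta_w$ and $\pi_{w1}=\pi_w-\delta_w$. Then,
$$\|\delta_w\|_2^2=\tfrac12\big(\|\pi_{w0}\|_2^2+\|\pi_{w1}\|_2^2\big)-\|\pi_w\|_2^2.$$
The average over $j$ and $w$ telescopes, so $\E\|\delta_w\|_2^2\leq1/K$. By the Cauchy-Schwarz inequality, $\E\|\delta_w\|_1\leq\sqrt{2^k/K}=2^{-k}$. Call an arc $uv$ a \textit{conflict} if $C(u)\subseteq C(v)$. A random arc is a conflict with probability
$$\E\,\beta(\pi_{w0},\pi_{w1})\ \geq\ \E\,\beta(\pi_w,\pi_w)-2\,\E\|\delta_w\|_1\ \geq\ \frac{\eps k^2}{200M}.$$
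Now make $N=\lceil\eps Mn\rceil$ independent draws. The expected number of draws that are conflicts is at least $\eps^2k^2n/200=50kn$. So there are at most $25kn$ of them with probability at most $e^{-6kn}$. There are only $2^{kn}$ labelings. Hence, with probability $1-o(1)$, every admissible labeling has more than $25kn$ conflicts among the draws.

Call a draw \textit{crowded} if one of its ends occurs in at least $4N/n$ other draws. This has probability at most $2e^{-2\eps M/3}$, so the expected number of crowded draws is $o(n)$. By Markov's inequality, we can fix an outcome with at most $n$ crowded draws and with the property of the previous paragraph.

We add the arcs of all other draws to the tournaments. Every admissible labeling still has a conflict, so there is no $k$-cut cover. Each total degree is at most $s+4N/n\leq(2+6\eps)M$. \QED

\Th{Corollary}{number}{The number of cuts for bounded indegree and outdegree}
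Let $\kappa(d)$ be the least number of cuts that suffices for every acyclic digraph of maximum indegree and outdegree at most $d$. Let $k$ be minimal with $M(k)>d$. For large $d$, we have $k-2\leq\kappa(d)\leq k$. In particular,
$$\kappa(d)=\log_2d+\tfrac12\log_2\log_2d+O(1).$$
\Proof The upper bound is the one from \cite{ABGLS}. Since $d\geq M(k-1)=(4-o(1))M(k-3)$, Theorem \ref{main} shows that $k-3$ cuts do not suffice. The formula follows from $d=\Theta(2^k/\sqrt k)$. \QED

\section{Cut covers of acyclic digraphs with few vertices}\label{small}

Krone's proof \cite{Krone} follows a branch of a tree along which the family of forbidden labels grows by at least one set in each step. We use the same potential. With a little spare indegree, it grows much faster, and a small tree is enough.

\Th{Theorem}{few}{Indegree $(1+o(1))M(k)$ on $M(k)^{1+o(1)}$ vertices}
For every sufficiently large $k$, there is an acyclic digraph with $M(k)\,e^{O(k^{2/3}\log k)}$ vertices and maximum indegree at most $(1+9k^{-1/6})M(k)$ that is not covered by $k$ cuts.

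\Proof Let $\eps=k^{-1/6}$, $h=\lceil\eps k\rceil$, $s=\lceil(1+6\eps)M\rceil$, $T=k^2$ and $L=\lceil2k^{2/3}\rceil$. We need two facts.
\begin{enumerate}
\item[(1)] In every family $\cF$ of $s$ subsets of $[k]$, at least $2\eps M$ members have $h$ or more proper subsets in $\cF$.
\item[(2)] There are sets $Z_1,\dots,Z_T\subseteq[s]$ of size at most $\lceil s/h\rceil$ such that every $h$-element subset of $[s]$ meets at least half of them.
\end{enumerate}
(1): \ This is a weak form of the bound on families without a fork \cite{fork}. Let $\cG$ consist of the members of size at least $k/3$ that have fewer than $h$ proper subsets in $\cF$. Each $y\in\cG$ is the smallest member of $\cG$ on $\Gamma$ with probability at least $(1-3\eps)/M$. These events are disjoint, so $|\cG|\leq M/(1-3\eps)$. Together with the sets of size less than $k/3$, these are at most $(1+4\eps)M$ sets.

(2): \ Form each $Z_t$ from $\lceil s/h\rceil$ independent uniform elements. It meets a fixed $h$-element set with probability at least $1-1/e>0.6$. So the claim fails for this set with probability at most $2e^{-T/50}$, and there are only $e^{o(k^2)}$ such sets.

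The vertices of the digraph are the pairs $(w,i)$, where $w$ is a word over $[T]$ of length less than $L$, and $i\in[s]$. There is an arc from $(w,i)$ to $(w',i')$ if $w=w'$ and $i<i'$, or if $w'$ starts with $wt$ for some $t$ with $i\in Z_t$. This digraph is acyclic, it has at most $sT^L$ vertices, and its indegrees are at most $s+L\lceil s/h\rceil\leq(1+9\eps)M$.

Assume that it has a $k$-cut cover. For a word $w$ of length at most $L$, let $\cB_w$ be the family of all subsets of $[k]$ that contain some $C(u,i)$, where $w$ starts with $ut$ and $i\in Z_t$. Let $w$ have length less than $L$. The $s$ labels $C(w,i)$ are distinct and lie outside $\cB_w$. By (1) and (2), at least $2\eps M$ of them lie in $\cB_{wt}$ for at least half of all $t\in[T]$. Since $\cB_w\subseteq\cB_{wt}$, some $t$ satisfies $|\cB_{wt}|\geq|\cB_w|+\eps M$. After $L$ steps, we reach a family of at least $2\sqrt k\,M>2^k$ sets, which is impossible. \QED

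\section{Cut covers of acyclic digraphs of extremal indegree}\label{exact}

\Th{Theorem}{poly}{Indegree $M(k)$ and polynomial outdegree}
There is a constant $\gamma$ such that, for every $k\geq2$, some acyclic digraph $D$ satisfies the following.
\begin{enumerate}
\item[(i)] $D$ has maximum indegree $M(k)$ and maximum outdegree at most $M(k)^\gamma$. \vspace*{-2mm}
\item[(ii)] The in-neighbors of each vertex are pairwise adjacent. \vspace*{-2mm}
\item[(iii)] $D$ is not covered by $k$ cuts.
\end{enumerate}

Krone's digraphs settle any finite number of values of $k$, so we may assume that $k$ is large. As in \cite{Krone}, we maintain a tournament on $M+1$ vertices, replace its vertices one at a time, and branch over several ways of doing so. Our replacements imitate a random process in which all vertices are short-lived.

The idea is as follows. A set can only be used as a new label after all its subsets have left the tournament. On average, waiting for this costs more than it gains, unless many of these subsets leave unusually fast. Such luck is rare, but we only have a margin of one vertex. We therefore control the replacements by slowly drifting timers, which make even the opportunity for luck expensive.

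We make no attempt to optimize the parameters
$$c=2^{125},\quad \ell=c+1,\quad p=k^{-1/100},\quad m=\lceil k^{3/10}\rceil,\quad \eps=k^{-10},\quad T=k^{24},\quad H=4^k.$$

\textbf{The process. \ } There are $M+1$ \textit{slots}. An \textit{instruction} assigns two bits $\sigma_s,\xi_s$ to each slot $s$. In the \textit{ideal} distribution, all bits are independent, with $\P(\sigma_s=1)=p$ and $\P(\xi_s=1)=\frac12$. We fix a list $\cL$ of $T$ instructions with the following property (see Appendix). For every set $Z$ of at most $k$ slots, the probability of each event below under a uniform choice from $\cL$ is within $\eps$ of its ideal probability.
\begin{enumerate}
\item[(E1)] $\sum_{s\in Z}\xi_s$ is even. \vspace*{-2mm}
\item[(E2)] $\sum_{s\in Z}\sigma_s<j$, for a given $j\in[k]$. \vspace*{-2mm}
\item[(E3)] Any event that depends only on the bits of $Z$, provided that $|Z|\leq3$.
\end{enumerate}

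Each slot $s$ holds one vertex and has an integer \textit{timer} $\theta_s$. The $M+1$ vertices in the slots form the \textit{bag}. Initially, the bag is a transitive tournament and all timers are $0$. In \textit{round} $r=0,1,2,\dots$, we choose an instruction from $\cL$, uniformly and independently, and add $\xi_s$ to every timer $\theta_s$. Then, we perform the $k$ \textit{steps} $\tau=rk,\dots,rk+k-1$. In step $\tau$, the slots with $\theta_s=\tau$ are \textit{tested} one after another, in a fixed order. A test of $s$ increases $\theta_s$ by $ck$. If $\sigma_s=0$, it also replaces the vertex in $s$ by a new vertex, whose in-neighbors are the $M$ vertices currently in the other slots.

\textit{Time} $r$ is the moment before round $r$, and $V_r$ is the bag at that time. By induction, $rk\leq\theta_s<(r+c)k$ at time $r$. Two tests of a slot are at least $c$ rounds apart, so each vertex created in round $r$ lies in $V_{r+1}$. In $\ell$ consecutive rounds, the bits $\xi_s$ add at most $\ell\leq k$ to a timer, so each slot is tested once or twice.

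A slot, its vertex and later also its label are \textit{due} at time $r$ if $\theta_s<(r+1)k$. Only due slots can be tested in round $r$, and each due slot is tested in round $r$ or $r+1$. The following routine estimates are proved in the Appendix.

\Th{Lemma}{survival}{Survival of vertices}
Conditioned on any history up to time $r$, the following holds for given vertices of $V_r$.
\begin{enumerate}
\item[(i)] A vertex lies in $V_{r+j\ell}$ with probability at most $(2p)^j$. In expectation, it lies in at most $2\ell$ of the bags $V_r,V_{r+1},\dots$ \vspace*{-2mm}
\item[(ii)] For a vertex $v$ and at most two others, with probability at least $p^2/2$, the bag $V_{r+\ell}$ contains $v$ and none of the others. \vspace*{-2mm}
\item[(iii)] For $m$ vertices, the probability that none of them lies in $V_{r+10\ell}$ is $O(\eps)$.
\end{enumerate}

\textbf{The digraph. \ } We name a vertex created in round $r$ by its slot and the choices in rounds $0,\dots,r$. So two runs share their vertices until their choices differ. Let $L=\lceil1000k/\log_2k\rceil$. A run is \textit{good} if no vertex lies in more than $L\ell$ of the bags $V_0,\dots,V_H$. By Lemma \ref{survival}(i), a run fails to be good with probability at most
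$$(H+1)(M+1)(2p)^L\ \leq\ 2^{3k}\,2^{-5k}\ =\ 4^{-k}.$$
Let $D$ be the union of the digraphs that the good runs build up to time $H$. It is acyclic and has maximum indegree $M$. The bag is always a tournament, which gives (ii). If a vertex first appears in $V_r$, the names of its out-neighbors extend its $r$ choices by at most $L\ell$ further choices. So its outdegree is at most $(M+1)\sum_{j=0}^{L\ell}T^j=2^{O(k)}$, which gives (i).

\textbf{The labels. \ } From now on, assume that $D$ has a $k$-cut cover. Any vertex of the process that is not in $D$ gets the label of the vertex that it replaces. Then, the labels in the bag are always distinct, and the family $\cF_r$ of the labels of $V_r$ is determined by the history up to time $r$. In a good run and for $r<H$,
\begin{equation}\tag{$*$}
\text{no label created in round $r$ contains the label of a vertex of $V_r\cap V_{r+1}$.}
\end{equation}

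A set $y\subseteq[k]$ is \textit{near} if $\big||y|-k/2\big|\leq k^{3/5}$. Smaller sets are \textit{low} and larger ones are \textit{high}. It is \textit{central} if $|y|\in\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. The \textit{blockers} of a near set $y$ at time $r$ are the vertices of $V_r$ whose label is a near proper subset of $y$. Let $n_r(y)$ be their number. At time $r$, a near set $y$ is
\begin{itemize}
\item \textit{released} if $n_r(y)\geq1$ and none of its blockers lies in $V_{r+1}$, \vspace*{-2mm}
\item \textit{exposed} if $n_r(y)>m$ and all but at most $m$ of its blockers are due, \vspace*{-2mm}
\item \textit{lucky} if it is exposed and none of its blockers lies in $V_{r+10\ell}$.
\end{itemize}
Let $R_r$, $X_r$ and $\Lambda_r$ be the masses of the released, exposed and lucky sets, respectively. With $y$ ranging over the near sets, let
\begin{align*}
A_r&=\mu\{y\in\cF_r: 1\leq n_r(y)\leq m\}, & B_r&=\mu\{y\in\cF_r: n_r(y)>m\},\\
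W_r&=\mu\{y\notin\cF_r: 1\leq n_r(y)\leq m\}.
\end{align*}
The near members of $\cF_r$ without blockers form an antichain $\cA_r$. Let $\cC_r$ be the family of its central members, and let
$$\Delta_r=1-|\cA_r|/M,\qquad G_r=1-\mu(\cC_r).$$

For random variables $Y_r$, we write $\av Y=\frac1H\sum_{r<H}\E Y_r$. The symbol $\nu$ stands for any term of absolute value at most $k^{O(1)}4^{-k}$, so $\nu=o(1/M)$. All masses are at most $k+1$. Hence, an average changes only by $\nu$ if we ignore the runs that are not good, ignore $O(k^3)$ times, or shift the time by $O(k^3)$. In this way, we use $(*)$ at the cost of an error $\nu$. The chain $\Gamma$ is always independent of the run.

\Th{Lemma}{basic}{Four basic inequalities}
We have
$$G_r\leq k\Delta_r,\qquad A_r+W_r\leq\big(1+O(k^{-1/10})\big)\Delta_r,\qquad R_r\leq2\Delta_r+\Lambda_r,\qquad \av\Lambda=O(\eps)\av X.$$
\Proof Every non-central binomial coefficient is at most $(1-\frac1k)M$, and $\mu(\cA_r)\leq1$. So $1-\Delta_r\leq(1-G_r)+(1-\frac1k)G_r$, which is the first inequality.

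For the second, we look at where $\Gamma$ enters an upward closed family, as in the identity of Ahlswede and Zhang \cite{AZ}. Let $1\leq n_r(y)\leq m$, and condition on $y\in\Gamma$. The label of a blocker misses at most $2k^{3/5}$ elements of $y$. So with probability at least $1-2mk^{3/5}/|y|=1-O(k^{-1/10})$, the predecessor of $y$ contains no such label. In this case, $y$ is the smallest set on $\Gamma$ that contains a near member of $\cF_r$, and $\Gamma$ misses $\cA_r$. These events are disjoint for distinct $y$. Therefore,
$$\big(1-O(k^{-1/10})\big)(A_r+W_r)\leq1-\mu(\cA_r)\leq\Delta_r.$$
A released set with more than $m$ blockers is lucky, so $R_r\leq A_r+W_r+\Lambda_r$, which gives the third inequality. The last one follows from Lemma \ref{survival}(iii). \QED

\Th{Lemma}{episodes}{Near labels with blockers}
We have $\ \av A+\av B\leq(1-p^2/5)\,\av\Delta+O(\av\Lambda)+\nu$.

\Proof Fix a near set $y$. Split the times with $n_r(y)\geq1$ into intervals by cutting after each time at which $y$ is released. We call these intervals \textit{episodes}. By $(*)$, the label $y$ is not created between two times of one episode. So the times of an episode with $y\in\cF_r$ form an initial segment, in which $y$ stays on one vertex.

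If an episode contains a time with $n_r(y)>m$, its part from the first such time onwards is a \textit{tail}. Let $b_r$ be the mass of the sets for which a tail starts at time $r$. These sets are determined by the history up to time $r$. Let $B'_r$ be the mass of the $y\in\cF_r$ for which $r$ lies in a tail. By Lemma \ref{survival}(i),
$$\av B\leq\av{B'}\leq2\ell\,\av b+\nu.$$
For each $y$, all but at most one of the tails that start before $H$ also end before $H$. Consider the last time $r$ with $n_r(y)>m$ in such a tail. Then, $y$ is exposed, since otherwise more than $m$ blockers would lie in $V_{r+1}$. Unless $y$ is lucky at time $r$, the tail contains the times $r+1,\dots,r+10\ell$. At each of them, $y$ contributes to $W$ or to $B'$. Hence, $10\ell(\av b-\av\Lambda)\leq\av W+\av{B'}+\nu$, and we obtain
\begin{equation}\label{tails}
\ell\,\av b\leq\tfrac18\av W+O(\av\Lambda)+\nu,\qquad \av B\leq\tfrac14\av W+O(\av\Lambda)+\nu.
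\end{equation}

Now let $y$ contribute to $A_r$, and fix one of its blockers. By Lemma \ref{survival}(ii), with probability at least $p^2/2$, this blocker lies in $V_{r+\ell}$ and the vertex with label $y$ does not. Then, $r$ and $r+\ell$ belong to the same episode, and $y\notin\cF_{r+\ell}$. If $n_{r+\ell}(y)\leq m$, then $y$ contributes to $W_{r+\ell}$. Otherwise, the episode has a tail, and $r$ is one of the last $\ell$ times of its initial segment. With \eqref{tails}, this shows
$$\tfrac12p^2\,\av A\ \leq\ \av W+\ell\,\av b+\nu\ \leq\ \tfrac98\av W+O(\av\Lambda)+\nu.$$
It follows that $p^2(\av A+\av W)\leq3\av W+O(\av\Lambda)+\nu$. Using \eqref{tails} once more,
$$\av A+\av B\ \leq\ \av A+\av W-\tfrac34\av W+O(\av\Lambda)+\nu\ \leq\ \big(1-\tfrac14p^2\big)(\av A+\av W)+O(\av\Lambda)+\nu.$$
Since $k^{-1/10}=o(p^2)$, the claim follows from Lemma \ref{basic}. \QED

\Th{Lemma}{far}{Low and high labels}
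Let $F_r$ be the mass of the low and high members of $\cF_r$. Then, $\av F\leq O(k^3)(\av\Delta+\av\Lambda)+\nu$.

\Proof Suppose that $\Gamma$ contains the low label of some $v\in V_r$. At most two vertices of $V_r$ have a central label on $\Gamma$. With probability at least $p^2/2$, the bag $V_{r+\ell}$ contains $v$ and none of these. By $(*)$, the chain $\Gamma$ then misses $\cC_{r+\ell}$. A chain has at most $k$ low sets, so the average mass of the low labels is at most $2kp^{-2}\,\av G+\nu$.

Suppose that $\Gamma$ contains a high label that is created in round $r$, and let $y=\Gamma_{\lceil k/2\rceil+1}$. By $(*)$, no blocker of $y$ at time $r$ lies in $V_{r+1}$. So either $y$ is released, or $n_r(y)=0$, in which case $\Gamma$ misses $\cC_r$. Hence, the high labels created in round $r$ have mass at most $k(R_r+G_r)$. By Lemma \ref{survival}(i), the average mass of the high labels is at most $2\ell k(\av R+\av G)+\nu$, where $\nu$ includes the contribution of $V_0$. Now apply Lemma \ref{basic}. \QED

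It remains to bound the mass of the exposed sets. A set is \textit{steady} at time $r\geq k^3$ if it occurs as a label in the bag before and after each step of the rounds $r-k^3,\dots,r-1$. A steady label may move between slots, but this gives it no control over its timer.

\Th{Lemma}{timers}{Steady labels are rarely due together}
Let $r\geq k^3$, and let $x_1,\dots,x_n$ be distinct sets, $n\leq k$. The probability that all of them are steady and due at time $r$ is at most $2(6/c)^n$.

\Proof We consider the timers modulo $ck$. Suppose that a label is present before and after a step. If it has changed its slot, then both slots were tested in this step, so they have the same timer. Hence, if a label is present before and after each step of a round, its timer changes in this round exactly by $\xi_s$, where $s$ is its slot at the beginning of the round.

Let $I=\{rk,\dots,rk+k-1\}\subseteq\mathbb Z_{ck}$. Using the cyclic distance, define functions on $\mathbb Z_{ck}$ by
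$$\psi_r(\theta)=e^{-\mathrm{dist}(\theta,I)/k},\qquad \psi_j(\theta)=\tfrac12\big(\psi_{j+1}(\theta)+\psi_{j+1}(\theta+1)\big)\quad\text{for } r-k^3\leq j<r.$$
Neighboring values of $\psi_r$ differ by a factor of at most $e^{1/k}$, and averaging preserves this. So for $\xi\in\{0,1\}$, we can write $\psi_{j+1}(\theta+\xi)=\psi_j(\theta)\big(1+a(-1)^\xi\big)$, where $a$ depends only on $j$ and $\theta$, and $|a|\leq1/k$.

The values of $\psi_r$ sum to at most $3k$. By Fourier inversion, a sum of $k^3$ independent fair bits takes each value modulo $ck$ with probability at most $\frac1{ck}+\big(\cos\frac{\pi}{ck}\big)^{k^3}\leq\frac2{ck}$. Therefore, all values of $\psi_{r-k^3}$ are at most $6/c$.

For $r-k^3\leq j\leq r$, we define a random variable $\Psi_j$. If all $x_i$ are present at time $r-k^3$ and after each later step up to time $j$, let $s_1,\dots,s_n$ be their slots at time $j$, and let $\Psi_j=\prod_i\psi_j(\theta_{s_i})$. Otherwise, let $\Psi_j=0$, and then also $\Psi_{j+1}=0$. In the first case, for $j<r$,
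$$\Psi_{j+1}\leq\Psi_j\prod_{i=1}^n\big(1+a_i(-1)^{\xi_{s_i}}\big),$$
where the distinct slots $s_i$ and the numbers $|a_i|\leq1/k$ are determined before round $j$. We expand the product. By (E1), its conditional expectation is at most $1+2\eps(1+1/k)^n\leq1+6\eps$. Hence, $\E\Psi_r\leq(1+6\eps)^{k^3}(6/c)^n\leq2(6/c)^n$. On the event in the lemma, $\Psi_r=1$. \QED

\Th{Lemma}{exposed}{Exposed sets}
We have $\ \av X=O(k^6)\big(\av\Delta+\av\Lambda+1/M\big)$.

\Proof We first show that few labels change. Let $J_r=|\cF_r\setminus\cF_{r+1}|/M$. Since $|\cF_r\setminus\cC_r|=MG_r+1$,
$$J_r\leq G_r+1/M+\mu(\cC_r\setminus\cC_{r+1}).$$
If $\Gamma$ meets $\cC_r\setminus\cC_{r+1}$, then either it misses $\cC_{r+1}$, or $k$ is odd and its member of $\cC_r$ is succeeded by its other central set. In an upward switch of this kind, the upper set is released. Between two downward switches on a fixed chain, there is an upward switch or a time $j$ at which the chain misses $\cC_j$. Hence,
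\begin{equation}\label{change}
\av J\ \leq\ 3\av G+2\av R+1/M+\nu\ =\ O(k)\big(\av\Delta+\av\Lambda+1/M\big).
\end{equation}

For $r\geq k^3$, let $\cS_r$ be the family of steady members of $\cC_r$. Before each step of round $j$, the $M+1$ labels in the bag lie in $\cF_j\cup\cF_{j+1}$, so exactly $MJ_j$ members of this union are absent. A member of $\cC_r\setminus\cS_r$ is absent before some step of the rounds $r-k^3,\dots,r-1$. If the last such step belongs to round $j$, this member lies in $\cF_{j+1}$. Therefore,
\begin{equation}\label{steady}
1-\mu(\cS_r)\ \leq\ G_r+k\sum_{j=r-k^3}^{r-1}J_j.
\end{equation}

For each near set $y$ and each central size $i<|y|$, there are at least $|y|\geq k/3$ subsets of $y$ of size $i$. We fix a partition of them into \textit{groups} with between $k/3$ and $k$ members. In total, there are at most $4^k$ groups, each with at most $2^k$ subfamilies. By Lemma \ref{timers} with $n=\lceil k/24\rceil$, the probability that some group has at least $k/24$ members that are steady and due at time $r$ is at most
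$$8^k\cdot2\cdot(2^{-122})^{k/24}\ \leq\ 2\cdot4^{-k}.$$
Assume that there is no such group. Let $y$ be exposed at time $r$, and condition on $y\in\Gamma$. Since $y$ has a blocker, a member of $\cS_r$ on $\Gamma$ must be a proper subset of $y$. There are at most two central sizes, so $\Gamma$ meets a due member of $\cS_r$ with probability at most $2\cdot\frac18$. Since $y$ is exposed, $\Gamma$ meets a member of $\cS_r$ that is not due with probability at most $m/|y|\leq\frac14$. So $\Gamma$ misses $\cS_r$ with probability at least $\frac12$. Summing over all exposed $y$ gives
$$\tfrac12X_r\ \leq\ \sum_y\P(y\in\Gamma,\ \Gamma\cap\cS_r=\emptyset)\ \leq\ (k+1)\big(1-\mu(\cS_r)\big).$$
By \eqref{steady}, we get $\av X\leq2(k+1)(\av G+k^4\av J)+\nu$. The claim follows from \eqref{change} and Lemma \ref{basic}. \QED

\textbf{Proof of Theorem \ref{poly}. \ } Only (iii) is left, and we derive a contradiction from the assumed cut cover. By Hoeffding's bound, $\binom k{|y|}\leq k^{-4}M$ for every low or high set $y$. Counting the $M+1$ members of $\cF_r$ gives
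$$1+1/M\ \leq\ (1-\Delta_r)+A_r+B_r+k^{-4}F_r.$$
We take averages and apply Lemmas \ref{episodes} and \ref{far}. This yields $\frac16p^2\,\av\Delta+1/M\leq O(\av\Lambda)+\nu$. Since $\nu=o(1/M)$,
$$\av\Delta+1/M=O(p^{-2})\,\av\Lambda,$$
and in particular $\av\Lambda>0$. On the other hand, by Lemmas \ref{basic} and \ref{exposed},
$$\av\Lambda\ =\ O(\eps k^6)\big(\av\Delta+\av\Lambda+1/M\big)\ =\ O(k^{-4}p^{-2})\,\av\Lambda.$$
For large $k$, this is impossible. \QED

The stronger form of Krone's question, with both degrees at most $M(k)$, is still unsolved for $k\geq5$. By Theorem \ref{main}, the least $d$ for which some acyclic digraph of maximum indegree and outdegree at most $d$ has no $k$-cut cover satisfies $M(k)\leq d\leq(2+o(1))M(k)$. We do not know whether the factor $2$ can be lowered.

\section{Appendix}

The list $\cL$ is a small sample space in the spirit of Naor and Naor \cite{NN}. Since we need no explicit construction, a random choice suffices.

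\textbf{\boldmath Existence of $\cL$. \ } Draw $T$ independent instructions from the ideal distribution. By Hoeffding's bound, the frequency of a fixed event deviates from its probability by more than $\eps$ with probability at most $2e^{-2T\eps^2}=2e^{-2k^4}$. There are only $e^{O(k^2)}$ events in (E1)-(E3), so some outcome works for all of them. \QED

\textbf{Proof of Lemma \ref{survival}. \ } The timer and the replacements of a slot depend only on its own bits. In $\ell$ rounds, each slot is tested once or twice. So with ideal instructions, the vertices of $V_r$ lie in $V_{r+\ell}$ independently, each with a probability between $p^2$ and $p$. By (E3), using $\cL$ in these rounds changes the probability of any event about three slots by at most $\ell\eps$.

(i): \ We have $p+\ell\eps\leq2p$, and iterating gives $(2p)^j$. The expected number of bags is at most $\ell\sum_{j\geq0}(2p)^j\leq2\ell$.

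(ii): \ The probability is at least $p^2(1-p)^2-\ell\eps\geq p^2/2$.

(iii): \ Let $Z_r$ be the given set of $m$ vertices. We define $Z_r\supseteq\dots\supseteq Z_{r+10\ell}$ with $Z_j\subseteq V_j$. If at least half of the vertices of $Z_j$ are not due at time $j$, they form $Z_{j+1}$. Otherwise, $Z_{j+1}$ consists of the due vertices of $Z_j$ whose slots have $\sigma_s=1$ in round $j$. In this second case, the round \textit{fails} if $|Z_{j+1}|<\frac14p|Z_j|$.

A slot is tested at most $11$ times in $10\ell+1$ consecutive rounds, so it is due at no more than $22$ of the times $r,\dots,r+10\ell-1$. Before the first failure, $Z_j$ is non-empty, and its vertices were due at every earlier occurrence of the second case. So this case has occurred at most $22$ times, and
$$|Z_j|\ \geq\ m\,2^{-10\ell}(p/2)^{22}\ =\ \Omega(k^{0.08}).$$
By Chernoff's bound and (E2), the next round then fails with conditional probability at most $e^{-\Omega(k^{0.07})}+\eps\leq2\eps$. Hence, with probability at least $1-20\ell\eps$, no round fails and $Z_{r+10\ell}\neq\emptyset$. \QED

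\end{document}
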